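# A one-page proof of the integration by parts formula for locally smooth laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the integration by parts formula of Bally, Bavouzet and Messaoud, including its border terms and integrability assertions. We replace the Malliavin matrix $\sigma$ by $\sigma+\varepsilon I$, apply the fundamental theorem of calculus on coordinate lines, and let $\varepsilon\to0$. A refinement of one inequality then weakens the nondegeneracy hypothesis from the second power of $\det\sigma^{-1}$ to the first power of $\|\sigma^{-1}\|$. This power is optimal.

## 1. Known results and what is new

The main theorem of Bally, Bavouzet and Messaoud [1, Theorem 2.2] is the formula
$$E(\partial_i\phi(F)G)=E(\phi(F)H_i)+E(\text{border term})$$
for functions $F,G$ of finitely many random variables with piecewise differentiable conditional densities. The formal identity is classical. The difficulty is that the weights used to cancel the border term make the inverse Malliavin matrix singular, and only low moments are assumed.

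The proof in [1] is the only one I know at this generality. It goes through:

- a duality formula and its extension to multipliers (Proposition 2.1, Corollary 2.1);
- computation rules for the operators (Lemma 2.2);
- a formula for a class $\Theta_F$ of nondegenerate directions (Theorem 2.1);
- differentiation of determinants and cofactors, to show that every direction is in that class (Lemma 2.3).

Later short proofs assume more. Bally and Clément [2, Theorem 1] require smooth weights with bounded derivatives and all moments of the inverse determinant, and have no border terms. In [3] they allow border terms, for conditionally independent variables and a scalar $F$ whose derivatives are bounded away from zero. Bally, Caramellino and Poly [4, Section 2] take duality as an axiom.

**What is new.**

1. The proof in Section 3 uses none of the intermediate results above, and differentiates no determinant or cofactor. A single limit identifies the border term with a conditional expectation. This gives at once its existence, its integrability, the formula, and its cancellation by vanishing weights.
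2. The same limit settles two points that [1] passes over. The cancellation is justified there only for processes with finite limits at the border, which the inverse matrix need not have. Also, an almost surely invertible matrix may be singular at some points of a line of integration.
3. The nondegeneracy hypothesis can be weakened (Section 4).

The ingredients are standard. The field $X$ below is Malliavin's covering vector field [6]. Adding $\varepsilon$ before inverting is a familiar device; see [7, Section 2.1] and, for a recent matrix version, [10]. Section 4 adapts the derivative bound for pseudo-inverses [5, 9].

Beyond basic measure theory, we use only this fact: *an everywhere differentiable function on an interval, with integrable derivative, is an indefinite integral of that derivative* [8, Theorem 7.21].

## 2. Setting and statement

Let $V=(V_1,\dots,V_n)$ be real random variables, let $\mathcal G$ be a sub-$\sigma$-algebra, and put $\mathcal G_l=\mathcal G\vee\sigma(V_k:k\ne l)$. In [1] there are further variables $V_j$, $j>n$, and an event $A\in\mathcal G$. We absorb the former into $\mathcal G$ and replace $P$ by $P(\cdot\mid A)$, the case $P(A)=0$ being trivial.

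Write $L^{\infty-}=\bigcap_{q<\infty}L^q$ and $L^{1+}=\bigcup_{q>1}L^q$. The notation $Y\lesssim Z$ means $Y\le CZ$ for some random $C\in L^{\infty-}$ that does not depend on $\varepsilon$. By Hölder's inequality, $|Y|\lesssim Z\in L^{1+}$ implies $Y\in L^{1+}$. Matrix norms are operator norms.

A *functional* is a $\mathcal G\otimes\mathcal B(\mathbb R^n)$-measurable function $Y(\omega,x)$. We use the same letter for the random variable $Y(\omega,V)$ and for the *$l$-section*
$$y\mapsto Y(\omega,V_1,\dots,V_{l-1},y,V_{l+1},\dots,V_n).$$

For each $l$, let $B_l$ be an interval $(a_l,b_l)$, possibly unbounded, with finitely many points removed. All these points and $a_l,b_l$ are $\mathcal G_l$-measurable. The *border points* are the endpoints of the components of $B_l$. We write $\partial_l$ for the derivative of the $l$-section on $B_l$, set equal to zero off $B_l$, and
$$\Gamma_l(h)=\sum_{(s,t)\text{ component of }B_l}\big(h(t-)-h(s+)\big).$$
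Call $Y$ *regular* if, for every $l$, its $l$-section is differentiable on $B_l$ and $Y,\partial_lY\in L^{\infty-}$.

We use the following standing assumptions from [1].

- **Densities.** Given $\mathcal G_l$, the law of $V_l$ has on $(a_l,b_l)$ a density $p_l$, differentiable on $B_l$, with $\partial_l\ln p_l\in L^{\infty-}$. Thus every nonnegative or integrable functional $Z$ satisfies
$$E\big(Z\,\mathbf 1_{(a_l,b_l)}(V_l)\mid\mathcal G_l\big)=\int_{B_l}Zp_l\,dy.\tag{1}$$
- **Weights.** Each $\pi_l\ge0$ is a functional whose $l$-section vanishes off $(a_l,b_l)$ and is differentiable on $B_l$. Moreover $\pi_l\in L^{\infty-}$ and $\partial_l\pi_l\in L^{1+}$.
- **Functionals.** The scalar $G$, the $\mathbb R^d$-valued $F$, and the vectors $v_k=\partial_kF$ are regular.
- **Test function.** The function $\phi:\mathbb R^d\to\mathbb R$ is differentiable, and $\phi,\nabla\phi$ have polynomial growth.
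- **Limits.** The $l$-sections of $F,G,p_l$ have finite one-sided limits at the border points. This is needed only for part (b) below.

The Malliavin matrix is $\sigma=\sum_k\pi_kv_kv_k^{T}$. Suppose it is almost surely invertible, and put $\gamma=\sigma^{-1}$. The nondegeneracy condition (2.11) of [1] is
$$\pi_l(\det\gamma)^2+|\partial_l\pi_l|\det\gamma+\pi_l|\partial_l\pi_l|(\det\gamma)^2\in L^{1+}\quad\text{for all }l.\tag{N}$$

The formula for $\partial_l\sigma$ in the proof of [1, Lemma 2.3] takes $\partial_l\pi_k=0$ for $k\ne l$. We make this implicit assumption explicit, and weaken it:

**(W)** For $k\ne l$, the $l$-section of $\pi_k$ is differentiable on $B_l$, and $\pi_l\|\gamma\|^2|\partial_l\pi_k|\in L^{1+}$.

Condition (W) holds trivially if each $\pi_k$ depends only on $\mathcal G$ and $V_k$. Section 5 shows that it also holds for the jump-time weights of [1], and that the theorem is false if the dependence is unrestricted.

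Define the $\mathbb R^d$-valued quantities
$$X_l=\pi_l\gamma v_l,\qquad \delta_l=-\partial_l(GX_l)-GX_l\,\partial_l\ln p_l,$$
$$H=\sum_l\delta_l,\qquad \beta=\sum_l\Gamma_l\big(\phi(F)GX_lp_l\big).$$
In the notation of [1], with $U=G\sum_j\gamma^{ji}DF^j$, we have $H_i=\delta(U)$ and $\beta_i=[\phi(F),U]_\pi$.

A product with $p_l$ is read as zero where $p_l=0$. By (1), the argument of $\Gamma_l$ is then almost surely defined for almost every $y$. Its limits are taken along the points where it is defined.

**Theorem.** *Assume* (N) *and* (W).

**(a)** *The limits defining $\beta$ exist almost surely, $H$ and $\beta$ belong to $L^{1+}$, and*
$$E\big(G\,\nabla\phi(F)\big)=E\big(\phi(F)H\big)+E\beta.\tag{2}$$

**(b)** *If each $\pi_l$ tends to zero at the border points of $B_l$, then $\beta=0$ almost surely.*

The second expression for $H$ in [1] is the product rule applied to $(G\gamma)(\pi_lv_l)$:
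$$H=G\gamma\,LF-\sum_l\pi_l\,\partial_l(G\gamma)\,v_l,\qquad LF=-\sum_l\big(\partial_l(\pi_lv_l)+\pi_lv_l\,\partial_l\ln p_l\big).$$

## 3. Proof

Fix $l$ and write a prime for $\partial_l$. Put $Y=\phi(F)G$, which is regular. For $\varepsilon\ge0$ let
$$\gamma_\varepsilon=(\sigma+\varepsilon I)^{-1},\qquad X^\varepsilon=\pi_l\gamma_\varepsilon v_l,\qquad Z^\varepsilon=(YX^\varepsilon)'+YX^\varepsilon(\ln p_l)'.$$

**Step 1: domination.** We have
$$\|\gamma_\varepsilon\|\le\|\gamma\|\le\|\sigma\|^{d-1}\det\gamma\lesssim\det\gamma,\qquad \|\sigma'\|\lesssim1+\sum_k|\pi_k'|.$$
Since $(X^\varepsilon)'=\gamma_\varepsilon(\pi_lv_l)'-\pi_l\gamma_\varepsilon\sigma'\gamma_\varepsilon v_l$,
$$|X^\varepsilon|+|(X^\varepsilon)'|\lesssim(\pi_l+|\pi_l'|)\|\gamma\|+\pi_l\|\gamma\|^2\Big(1+\sum_k|\pi_k'|\Big).\tag{3}$$
The right side is in $L^{1+}$ by (N), (W) and $\|\gamma\|\le1+\|\gamma\|^2$. Hence $\delta_l\in L^{1+}$ and $\sup_\varepsilon|Z^\varepsilon|\in L^{1+}$.

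**Step 2: the limit.** For $\varepsilon>0$, the section $h_\varepsilon=YX^\varepsilon p_l$ is differentiable on $B_l$, with $h_\varepsilon'=Z^\varepsilon p_l$. This holds also at zeros of $p_l$, where $p_l'=0$.

By (1), Step 1 and dominated convergence, almost surely
$$h_\varepsilon'\to Z^0p_l\quad\text{in }L^1(B_l,dy)\qquad(\varepsilon\to0).$$
Also $h_\varepsilon\to h_0$ wherever $h_0$ is defined. On each component of $B_l$, choose such a point $y_0$ and write $h_\varepsilon(y)=h_\varepsilon(y_0)+\int_{y_0}^yh_\varepsilon'$. This shows that the $h_\varepsilon$ have finite border limits and converge uniformly. So the border limits of $h_0$ exist and are the limits of those of $h_\varepsilon$. Therefore
$$\Gamma_l(h_0)=\lim_{\varepsilon\to0}\int_{B_l}h_\varepsilon'\,dy=E(Z^0\mid\mathcal G_l).\tag{4}$$
By Jensen's inequality, $\Gamma_l(h_0)\in L^{1+}$.

**Step 3: conclusion.** By the product rule,
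$$Z^0=G\gamma\,(\pi_lv_lv_l^{T})\,\nabla\phi(F)-\phi(F)\delta_l.$$
The sum over $l$ is $G\nabla\phi(F)-\phi(F)H$. Taking expectations in (4) and summing over $l$ proves (a).

For (b), take the scalar product of $(\sigma+\varepsilon I)X^\varepsilon=\pi_lv_l$ with $X^\varepsilon$. With $t=v_l\cdot X^\varepsilon$, this gives
$$\varepsilon|X^\varepsilon|^2\le\pi_l(t-t^2)\le\pi_l.$$
Thus for $\varepsilon>0$ all border limits of $h_\varepsilon$ are zero. By Step 2, so are those of $h_0$. ∎

The proof is complete. The remaining sections are complements.

## 4. A weaker hypothesis, and the other formulas of [1]

**Proposition 1.** *The Theorem remains true with* (N) *replaced by*
$$\big(\sqrt{\pi_l}+|\partial_l\pi_l|\big)\|\gamma\|\in L^{1+}\quad\text{for all }l.\tag{N$'$}$$

Condition (N) implies (N′), because $\sqrt{\pi_l}\|\gamma\|\le1+\pi_l\|\gamma\|^2$ and $\|\gamma\|\lesssim\det\gamma$. The third term of (N) is not needed for this.

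*Proof.* Only (3) has to be improved. Let $S=\gamma_\varepsilon^{1/2}$ and $e_k=\sqrt{\pi_k}\,Sv_k$. Then $\sum_ke_ke_k^T=S\sigma S\le I$, so $|e_k|\le1$. Also $X^\varepsilon=\sqrt{\pi_l}\,Se_l$. Substituting
$$\sigma'=\sum_k\big[\pi_k'v_kv_k^T+\pi_kv_k'v_k^T+\pi_kv_k(v_k')^T\big]$$
into the formula for $(X^\varepsilon)'$ gives
$$\begin{aligned}(X^\varepsilon)'={}&(1-|e_l|^2)\,\pi_l'\gamma_\varepsilon v_l+\pi_l\gamma_\varepsilon v_l'-\sum_{k\ne l}\pi_k'(v_k\cdot X^\varepsilon)\gamma_\varepsilon v_k\\&-\sum_k\sqrt{\pi_k\pi_l}\,\big[(e_k\cdot e_l)\gamma_\varepsilon v_k'+(v_k'\cdot Se_l)Se_k\big].\end{aligned}$$
Since $\|S\|^2\le\|\gamma\|$,
$$|X^\varepsilon|+|(X^\varepsilon)'|\lesssim(\sqrt{\pi_l}+|\pi_l'|)\|\gamma\|+\pi_l\|\gamma\|^2\sum_{k\ne l}|\pi_k'|.$$
The right side is in $L^{1+}$ by (N′) and (W). ∎

**Optimality.** Let $V$ be uniform on $(-1,1)^n$, with weights equal to $1$ there. Take $G=1$ and $F=|V|^2/2$. Then $\gamma=|V|^{-2}$ and $X_l=V_l/|V|^2$.

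For $n=3$, (N′) holds and (N) fails. For $n=2$, we have $\gamma^\theta\in L^{1+}$ for every $\theta\in(0,1)$. But $H=0$, and $\phi=1$ gives $\beta=(1+V_1^2)^{-1}+(1+V_2^2)^{-1}>0$, so (2) fails. Hence the power of $\|\gamma\|$ in (N′) cannot be lowered.

**The directional formula** [1, Theorem 2.1]. Let $Q$ be regular and $\mathbb R^d$-valued. Run Steps 2 and 3 with $Y=\phi(F)$ and $X^\varepsilon=\pi_l\,Q\cdot v_l$ for all $\varepsilon$. Domination is immediate from $|X^\varepsilon|+|(X^\varepsilon)'|\lesssim1+|\pi_l'|$. We obtain (a) with $G=1$, $X_l=\pi_l\,Q\cdot v_l$ and left side $E(\nabla\phi(F)\cdot\sigma Q)$. This needs none of invertibility, (N) and (W).

**The one-variable formula** [1, Corollary 2.2]. If $d=1$ and only the weight $\pi_l$ is nonzero, then $X_l=1/v_l$ does not depend on that weight. Absorb the other variables into $\mathcal G$ and take $\pi_l=\mathbf 1_{(a_l,b_l)}$. Proposition 1 gives the formula when $|v_l|^{-2}\in L^{1+}$, whereas [1] assumes $|v_l|^{-6}\in L^{1+}$.

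## 5. Weights that depend on the other variables

### Some restriction is necessary

Let $V$ be uniform on $(0,1)^2$. Take $F=V_1+V_2$, $G=1$ and, on the square,
$$\pi_1=1,\qquad\pi_2=2+x_1\sin(1/x_1).$$
Here $\partial_l\pi_l=0$ and $2\le\sigma\le4$, so all the printed hypotheses of [1, Theorem 2.2] hold. However,
$$H=-\partial_1(1/\sigma)=\sigma^{-2}\big(\sin(1/V_1)-V_1^{-1}\cos(1/V_1)\big)$$
is not integrable.

### The jump-time weights satisfy (W)

Let $V_1<\dots<V_n$ be uniform order statistics on $(0,T)$, with spacings $\tau_1,\dots,\tau_{n+1}$. Let $\pi_k=(\tau_k\tau_{k+1})^\alpha$ with $0<\alpha<1$. As in [1, Section 3.3], suppose that $d=1$ and $|v_k|\ge c>0$ for all $k$.

Then $\gamma\le c^{-2}/\pi_m$ for every $m$, and $1+|\partial_l\pi_k|\le C\sum_j\tau_j^{\alpha-1}$ for a constant $C$. So (N) and (W) both follow if $\gamma\tau_j^{\alpha-1}\in L^{1+}$ for every $j$.

For $n\ge3$, choose $m$ with $j\notin\{m,m+1\}$. Then
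$$\gamma\tau_j^{\alpha-1}\le c^{-2}\,\tau_j^{\alpha-1}\tau_m^{-\alpha}\tau_{m+1}^{-\alpha}\in L^{1+},$$
because three distinct spacings have a bounded joint density with bounded support. This includes the range $n\ge4$, $\alpha<1/2$ of [1, Proposition 3.2].

In the mixed calculus of [1, Section 3.4], (W) follows in the same way for every $n\ge1$. Take for $\pi_m$ an amplitude weight, which is independent of the times and has reciprocal in $L^{1+}$.

### The minimal restriction

The proof in [1] asserts that each summand of $H_i$ is in $L^{1+}$. Whenever that assertion is true, the rest of the theorem holds, even without the moment bound in (W).

**Proposition 2.** *Assume* (N′), *and that the $l$-sections of all weights are differentiable on $B_l$ for every $l$. Fix $i$, and suppose that $\delta_l^i\in L^{1+}$ for every $l$. Then the $i$-th components of* (a) *and* (b) *hold.*

*Proof.* Fix $l$ and let $Z$ be the $i$-th component of $Z^0$. The identity in Step 3 gives $Z\in L^{1+}$. Put $w=\pi_lp_l$.

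Almost surely $\int_{B_l}\sqrt{\pi_l}\|\gamma\|p_l\,dy<\infty$. This forces $\sigma$ to be invertible wherever $w>0$. Indeed, if $\sigma(y_0)\xi=0$ with $|\xi|=1$, then $|\sigma(y)\xi|=O(|y-y_0|)$, so $\|\gamma(y)\|\ge c/|y-y_0|$ near $y_0$.

Choose a $C^1$ function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. In Step 2, use instead $h_\varepsilon=\chi(w/\varepsilon)\,Y(\gamma v_l)^i\,w$. It is differentiable on $B_l$, converges pointwise to $h_0^i$, and satisfies
$$h_\varepsilon'=\chi(w/\varepsilon)\,Zp_l+(w/\varepsilon)\chi'(w/\varepsilon)\,Y(\gamma v_l)^iw'.$$
The first term tends to $Zp_l$ in $L^1(B_l)$. Here we use that $Zp_l=0$ almost everywhere on $\{w=0\}$, since $\pi_l'=0$ wherever $\pi_l=0$.

The second term tends to zero in $L^1(B_l)$. Its factor $(w/\varepsilon)\chi'(w/\varepsilon)$ is bounded and tends to zero pointwise, and $Y(\gamma v_l)^iw'$ is integrable by (N′) and (1).

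Thus (4) holds, and (a) follows as before. Under the hypothesis of (b), each $h_\varepsilon$ vanishes near the border points, which gives (b). ∎
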